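\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}[predl]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mF}{\mathcal F}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mI}{\mathcal I}
\newcommand{\mO}{\mathcal O}
\newcommand{\mH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\se}{\mathsf e}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cl}{{\rm cl}}
\DeclareMathOperator{\tr}{tr}
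\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large $R$-matrix-valued Lax pairs and commuting Hamiltonians\\[2mm]
for crystallographic Calogero-Moser models}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct $R$-matrix-valued Lax pairs with spectral parameter for the elliptic Calogero-Moser models of all root systems: classical and exceptional, untwisted and twisted, and ${\rm BC}_n$ with five constants. The coupling constants and the rank of the Baxter-Belavin $R$-matrix are arbitrary, and the Lax equations hold both classically and quantum mechanically. We prove that the anisotropic quantum Hamiltonian is completely integrable and determine its commutant. We also obtain commuting charges for the associated long-range spin chains, including the recently proposed elliptic chains of type ${\rm BC}_n$. These results follow from a theorem on complex crystallographic reflection groups $W\ltimes\Gamma$ with spins in a projective representation.
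\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $\Delta\subset\mR^n$ be a reduced irreducible root system with Weyl group $W$, and let $V=\mC^n$. The elliptic Calogero-Moser model associated with $\Delta$ \cite{OP} is defined by
\begin{equation}\label{H}
H=\frac12(p,p)-\frac12\sum_{\al>0}(\al,\al)\,\nu_\al^2\,\wp\big((\al,q)\,|\,\tau_\al\big)\,,\qquad \{p_i,q_j\}=\delta_{ij}\,.
\end{equation}
The complex constants $\nu_\al$ are $W$-invariant, and $\wp(u|\tau)$ has periods $1,\tau$. One takes $\tau_\al=\tau$ in the untwisted models and $\tau_\al=(\al,\al)\tau/2$ in the twisted ones. The ${\rm BC}_n$ model has five constants \cite{In}:
\begin{equation}\label{HBC}
H=\frac12\sum_i p_i^2-\nu^2\sum_{i<j}\big(\wp(q_i-q_j)+\wp(q_i+q_j)\big)
-\frac12\sum_{i}\sum_{k\in\{0,1\}^2}\nu_k^2\,\wp\Big(q_i-\frac{k_1+k_2\tau}{2}\Big)\,.
\end{equation}
Lax pairs with spectral parameter for such models were found in \cite{Kr,In,DP,BCS}. They are built from the Kronecker function (\ref{phi}). Levin, Olshanetsky and Zotov \cite{LOZ} showed that in type ${\rm A}$ this function can be replaced by the Baxter-Belavin $R$-matrix \cite{BB} of any rank $N$:
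\begin{equation}\label{LA}
\mL_{ij}(z)=\delta_{ij}\,p_i+\nu(1-\delta_{ij})R^z_{ij}(q_i-q_j)\,.
\end{equation}
Here $R_{ij}$ acts on two factors of the quantum space $U=(\mC^N)^{\otimes n}$, and we normalize its residue at $q_i=q_j$ to be the permutation. The construction rests on the associative Yang-Baxter equation \cite{FK,Pol}. The classical and quantum Lax equations are
\begin{equation}\label{Laxcl}
\{H,\mL(z)\}=[\mL(z),\mM(z)+\mF^0]\,,
\end{equation}
\begin{equation}\label{Laxq}
[\hat H,\hat\mL(z)]=\hbar\,[\hat\mL(z),\mM(z)]\,,\qquad \hat H=H(\hat p,q)+\hbar\mF^0\,,\qquad \hat p_i=\hbar\,\p_{q_i}\,,
\end{equation}
where the spin exchange operator $\mF^0(q)\in\End U$ is scalar in the auxiliary space.

Grekov and Zotov \cite{GZ} extended (\ref{LA}) to the untwisted classical root systems under several restrictions. For ${\rm B}_n$ and ${\rm D}_n$ they require $N=2$. For ${\rm C}_n$ and ${\rm BC}_n$ the coupling constants are tied to each other, and only the classical equation holds. Matushko, Mostovskii and Zotov then obtained the classical Lax pair for (\ref{HBC}) with five free constants \cite{MMZ1}, and its matrix realization for every $N$ \cite{MMZ2}, using the $K$-matrix of \cite{KH}. The integrability of the resulting ${\rm BC}_n$ spin chains is left open in \cite{MMZ2,DZ}. In type ${\rm A}$, Chalykh and Matushko \cite{CM} proved that $\hat H$ is completely integrable and found commuting charges for the spin chain of \cite{SZ}; they also announced work on ${\rm BC}_n$. For exceptional root systems there are Lax pairs with isotropic spin exchange \cite{IS}, but we know of none with Baxter-Belavin $R$-matrices.

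\medskip
{\bf The purpose of this work} is to treat all root systems at once, with no restriction on $N$ or on the constants, and to prove quantum integrability.

\begin{predl}\label{P1}
Take any of the models (\ref{H}), (\ref{HBC}) with arbitrary coupling constants, any $N\ge1$, and any nonzero $\mu\in V$. Let $U$ be the quantum space of Section \ref{roots}; its dimension is at most $N^n$.
\begin{enumerate}
\item The $R$-matrix-valued matrices (\ref{L})--(\ref{M}), of size $|W\mu|$, satisfy both Lax equations (\ref{Laxcl}) and (\ref{Laxq}) identically in $z$.
\item The operator $\hat H$ belongs to a commutative algebra $\mC[\hat H_1,\dots,\hat H_n]$ of $\End U$-valued differential operators. The principal symbols of the $\hat H_i$ are basic invariants of $W$.
\item For $\hbar\neq0$ this algebra contains every differential operator with meromorphic coefficients which commutes with $\hat H$ and is invariant in the sense of (\ref{inv}).
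\end{enumerate}
\end{predl}

Elliptic Calogero-Moser models also exist for complex reflection groups $W$ preserving a lattice $\Gamma$ \cite{EFMV}. We prove the first two assertions in this generality, for all flows and for a large class of quantum spaces. The terms used in the next statement are defined in Section \ref{cryst}.

\begin{predl}\label{P2}
Let $G=W\ltimes\Gamma$ be a complex crystallographic reflection group with arbitrary coupling constants, and let $\mI=\mC[h_1,\dots,h_n]$ be its algebra of classical Hamiltonians. For every quantum space $U$ there is an algebra homomorphism
\begin{equation}\label{Hh}
h\ \longmapsto\ \hat H_h=h+\hbar\mF_h+O(\hbar^2)
\end{equation}
from $\mI$ to the $G$-invariant $\End U$-valued differential operators, which preserves principal symbols. For every nonzero $\mu\in V$ there are a Lax matrix $\hat\mL(z)$ of size $|W\mu|$ and matrices $\hat\mM_h(z)$ such that, for all $h\in\mI$,
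\begin{equation}\label{Laxh}
[\hat H_h,\hat\mL]=\hbar\,[\hat\mL,\hat\mM_h]\,,\qquad \{h,\mL\}=[\mL,\mM_h+\mF_h]\,.
\end{equation}
Here $\mL,\mM_h$ are the classical limits of $\hat\mL,\hat\mM_h$.
\end{predl}

Freezing the particles at an equilibrium turns $\mF^0$ into the Hamiltonian of a long-range spin chain.

\begin{predl}\label{P3}
Let $q^0$ be an isolated critical point of the potential in (\ref{H}) or (\ref{HBC}). The matrices $\mF_h|_{q=q^0,\,p=0}$, $h\in\mI$, commute with each other, and $\mF^0(q^0)$ is one of them.
\end{predl}

We use elliptic Dunkl operators \cite{BFV,EM}, whose $R$-matrix version in type ${\rm A}$ is due to \cite{CM}. The idea of cancelling their poles in the spectral parameter by substituting them into classical Hamiltonians of a dual system comes from \cite{BFV,EFMV}, as does the reduction to rank one. The passage from Dunkl operators to Lax pairs follows \cite{C1}, and the freezing argument follows \cite{Po,LRS,C2,CM}. Elliptic $R$-operators for general root systems, acting on theta functions, appear in \cite{Ko} in connection with Ruijsenaars operators.

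Two ingredients are added here. First, we define the $R$-matrices by their residues, which are the reflections in a projective representation of $G$. Second, we do not need to know the dual system. We express each classical Hamiltonian as a polynomial in the classical Dunkl operators, and show that this polynomial has no poles on the quantum operators either.

\section{Root systems}\label{roots}

\subsection{The quantum space}
Let $Q$ and $Q^\vee$ be the root and coroot lattices. To each model we attach two $W$-stable lattices $L_1,L_2$ and vectors $\be_\al\in L_2$:

-- untwisted: $L_1=L_2=Q^\vee$ and $\be_\al=\al^\vee$, with $(\al,\al)=2$ for the long roots;

-- twisted: $L_1=Q^\vee$, $L_2=Q$ and $\be_\al=\al$;

-- ${\rm BC}_n$: $\Delta=\{\pm e_i\pm e_j,\pm2e_i\}$, $L_1=L_2=\mZ^n$, $\be_\al=\al^\vee$ and $\tau_\al=\tau$.

\noindent In all cases $(L_1,L_2)\subset\mZ$ and $\tau\be_\al=\tau_\al\al^\vee$. Put $\Gamma=L_1+\tau L_2$ and $G=W\ltimes\Gamma$, and write $t_\ga$ for translation by $\ga$. The reflections of $G$ are the elements $t_{k\al^\vee}s_\al$ with $\al>0$, $k=k_1+k_2\tau_\al$ and $k_1,k_2\in\mZ$. Such a reflection fixes the hyperplane $(\al,q)=k$. We assign to it the constant $\nu_{\al,k}=\nu_\al$. In the ${\rm BC}_n$ case we put $\nu_{e_i\pm e_j,k}=\nu$ and $\nu_{2e_i,k}=\nu_{(k_1,k_2)\bmod 2}$. This assignment is invariant under conjugation in $G$.

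Write $\zeta^x=\exp(2\pi\imath x/N)$ and $L_2'=\{b\in L_2:(L_1,b)\subset N\mZ\}$. The quantum space $U$ has a basis $|v\rangle$, $v\in L_2/L_2'$, and carries the operators
\begin{equation}\label{T}
T_{a+\tau b}|v\rangle=\zeta^{-(a,\,v+b/2)}|v+b\rangle\,,\qquad P_w|v\rangle=|wv\rangle\,,\qquad a\in L_1,\ b\in L_2,\ w\in W\,.
\end{equation}
They satisfy
\begin{equation}\label{TT}
T_{a+\tau b}\,T_{a'+\tau b'}=\zeta^{((a',b)-(a,b'))/2}\,T_{a+a'+\tau(b+b')}\,,\qquad P_wT_\ga P_w^{-1}=T_{w\ga}\,,
\end{equation}
and $T_\ga$ is scalar for $\ga\in N\Gamma$. The $T_a$ separate the basis vectors and the $T_{\tau b}$ permute them transitively. Hence the $T_\ga$ span $\End U$.

\subsection{$R$-matrices}
For every positive root define
\begin{equation}\label{Ral}
R^z_\al(u)=\frac1{2N}\sum_{k_1,k_2\in\mZ_{2N}}\nu_{\al,k}\,e^{-2\pi\imath k_2z}\,
\phi\Big(2Nz,\frac{u-k}{2N}\,\Big|\,\tau_\al\Big)\,T_{k\al^\vee}P_{s_\al}\,.
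\end{equation}
Its residue at $u=k$ is $\nu_{\al,k}\,e^{-2\pi\imath k_2z}\,T_{k\al^\vee}P_{s_\al}$. Its pole at $z=0$ is simple, with residue independent of $u$. Therefore $F^z_\al=\p_uR^z_\al$ is regular at $z=0$.

\begin{lemma}\label{Bel}
Let $\al$ be any root other than the roots $2e_i$ of ${\rm BC}_n$. Put $d=(\al^\vee,\be_\al)/2\in\{1,2,3\}$ and $N_\al=N/\gcd(N,d)$. Then
\begin{equation}\label{RB}
R^z_\al(u)=\frac{\nu_\al}{N_\al}\sum_{a_1,a_2\in\mZ_{N_\al}}\zeta^{\,da_2u}\,
\phi\Big(u,\,z+\frac{da}{N}\,\Big|\,\tau_\al\Big)\,T_{-a\al^\vee}\,,\qquad a=a_1+a_2\tau_\al\,.
\end{equation}
\end{lemma}
\begin{proof}
Since $(L_1,\be_\al)\subset d\mZ$, we have $N_\al\be_\al\in L_2'$. Write $s_\al v=v-l\be_\al$, so that $l\in\mZ$ and $(\al^\vee,v)=dl$. Then
$T_{-a\al^\vee}|v\rangle=\zeta^{\,da_1(l-a_2)}|v-a_2\be_\al\rangle$, and the sum is well defined. Both sides of (\ref{RB}) have the same multipliers under $u\to u+2N$ and $u\to u+2N\tau_\al$. By Lemma \ref{Liou} it suffices to compare the residues at $u=k$. They agree because
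\[
\frac1{N_\al}\sum_a\zeta^{\,d(a_2k_1-a_1k_2)}\,T_{-a\al^\vee}|v\rangle
=\zeta^{\,dk_1(l-k_2)}|v-(l-k_2)\be_\al\rangle=T_{k\al^\vee}P_{s_\al}|v\rangle\,.
\]
\end{proof}

Formula (\ref{RB}) is the Baxter-Belavin $R$-matrix of rank $N_\al$ built on the root of unity $\zeta^d$. The usual tensor product $T_a\otimes T_{-a}$ of Heisenberg matrices is replaced by $T_{-a\al^\vee}$, and $l$ plays the role of the difference of the two spins. One has $d=1$ and $N_\al=N$ except for the short roots of untwisted non-simply-laced models.

\subsection{The Lax pair}
Label the rows and columns by the points $\theta$ of the orbit $W\mu$. The nonzero entries are
\begin{equation}\label{L}
\mL_{\theta\theta}=(\theta,p)\,,\qquad \mL_{\theta,\,s_\al\theta}=(\al,\theta)\,R_\al^{\,z(\be_\al,\theta)}\,,
\end{equation}
\begin{equation}\label{M}
\mM_{\theta\theta}=-\frac12\sum_{\al>0:\ (\al,\theta)\ne0}(\al,\al)F^0_\al\,,\qquad
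\mM_{\theta,\,s_\al\theta}=\frac12(\al,\al)\,F_\al^{\,z(\be_\al,\theta)}\,.
\end{equation}
Here $\al>0$, $(\al,\theta)\neq0$, and $R_\al,F_\al$ are evaluated at $u=(\al,q)$. The spin exchange operator is
\begin{equation}\label{F0}
\mF^0=\frac12\sum_{\al>0}(\al,\al)\,F^0_\al\big((\al,q)\big)\,.
\end{equation}
The matrix $\hat\mL$ is obtained by replacing $p$ with $\hat p$. The Lax equations are proved in Section \ref{quant}.

\subsection{${\rm BC}_n$ case}
Here $U=(\mC^N)^{\otimes n}$, and $\mu=e_1$ gives matrices of size $2n$. By (\ref{RB}),
\[
R_{e_i-e_j}=\nu R_{ij}\,,\qquad R_{e_i+e_j}=\nu J_jR_{ij}J_j\,,\qquad J|v\rangle=|-v\rangle\,.
\]
The operator $J$ is the identity only for $N\le2$, which accounts for the condition $N=2$ in \cite{GZ}. For the remaining roots, the same comparison of residues gives
\[
R^z_{2e_i}(u)=\frac1{2N}\sum_{a\in\mZ_{2N}^2}\ \sum_{l\in\mZ_2^2}\nu'_l\,\zeta^{(a_2+Nl_2)u/2}\,
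\phi\Big(u,\,z+\frac{a_1+a_2\tau}{2N}+\frac{l_1+l_2\tau}{2}\Big)\,T_{-(a_1+a_2\tau)e_i}\,,
\]
where $\nu_k=\sum_l(-1)^{l_2k_1-l_1k_2}\nu'_l$. Up to normalization this is the Komori-Hikami $K$-matrix in the form given in \cite{MMZ2}. Thus for ${\rm BC}_n$ we recover the classical Lax pair and the operator $\mF^0$ of \cite{MMZ1,MMZ2}.

\section{Crystallographic groups and classical Hamiltonians}\label{cryst}

\paragraph{Quantum spaces.}
Let $W\subset{\rm GL}(V)$, $V=\mC^n$, be a finite group generated by complex reflections. Let $\Gamma\subset V$ be a $W$-stable lattice of rank $2n$, and put $G=W\ltimes\Gamma$. A {\it reflection} of $G$ is an element whose fixed set is an affine hyperplane, called its {\it mirror}. The pointwise stabilizer $G_X$ of a mirror $X$ is a finite cyclic group. The coupling constants $\nu_g$ form a conjugation invariant function on the set of reflections.

A {\it quantum space} is a finite-dimensional space $U$ with a projective representation $g\mapsto P_g$ of $G$ such that:
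\begin{itemize}
\item[(a)] for some $M\geq1$ the operators $T_\ga=P_{t_\ga}$ are scalar for all $\ga\in M\Gamma$;
\item[(b)] the restrictions of $P$ to $W$ and to every $G_X$ are linear representations;
\item[(c)] $P_fP_gP_f^{-1}=P_{fgf^{-1}}$ for all $f\in G$ and all reflections $g$.
\end{itemize}
Every linear representation of $G$ with finite image is an example. Lemma \ref{Heis} gives projective examples, including (\ref{T}). A matrix differential operator $D$ is called {\it $G$-invariant} if
\begin{equation}\label{inv}
D(gq,w\hat p)=P_g\,D(q,\hat p)\,P_g^{-1}\qquad\hbox{for all}\quad g=t_\ga w\in G\,.
\end{equation}
Let $\mA\subset\End U$ be the span of the $T_\ga$, and let $\cZ$ be its center. By (a), $\mA$ is a quotient of a twisted group algebra of a finite group, so it is semisimple. The group $W$ acts on $\mA$ by $w(a)=P_waP_w^{-1}$.

\paragraph{Spectral parameter and $R$-matrices.}
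Let $\Lambda$ be a $W$-stable complex subspace complementary to $V^*$ in ${\rm Hom}_\mR(V,\mC)$. As a $W$-module it is isomorphic to the space of antilinear forms, and hence to $V$. We call its reflection hyperplanes {\it walls}. The spectral parameter $\la$ runs over a sufficiently small $W$-invariant ball around $0\in\Lambda$. For now we keep it off the walls.

For a reflection $s\in W$ put $V_s=(1-s)V$ and $\Gamma_s=\Gamma\cap V_s$. Choose $\al_s\in V^*$ whose kernel is the fixed hyperplane of $s$, using the same form for all reflections with this hyperplane. The reflections of $G$ with linear part $s$ are $g=t_\ga s$, $\ga\in\Gamma_s$. Their mirrors $\al_s(q)=k_g$ are distinct.

The form $\la-s\la\in\Lambda$ is nonzero and vanishes on $\ker\al_s$, so its restriction to $V_s$ is not complex linear. Formula (\ref{psi}) therefore gives a function $\psi_s(u)$ with simple poles on the lattice $\al_s(M\Gamma_s)$, with residue $1$ at $0$, and with
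\begin{equation}\label{mult}
\psi_s(u+\al_s(\ga))=e^{(\la-s\la)(\ga)}\,\psi_s(u)\,,\qquad\ga\in M\Gamma_s\,.
\end{equation}
Define
\begin{equation}\label{Rs}
R_s(q,\la)=\sum_g\nu_g\,e^{\la(g^{-1}0)}\,\psi_s\big(\al_s(q)-k_g\big)\,P_g^{-1}\,.
\end{equation}
The sum is finite: it runs over the reflections with linear part $s$, modulo conjugation by $M\Gamma_s$. Conjugation by $t_\ga$ adds $\al_s(\ga)$ to $k_g$ and adds $\ga-s^{-1}\ga$ to $g^{-1}0$. So the terms do not depend on the representatives.

By Lemma \ref{Liou}, $R_s$ is the only function of $\al_s(q)$ with the multipliers (\ref{mult}) whose only poles are simple poles at the $k_g$ with residues $\nu_ge^{\la(g^{-1}0)}P_g^{-1}$. This uniqueness and (c) give
\begin{equation}\label{Rper}
R_s(q+\ga,\la)=e^{(\la-s\la)(\ga)}\,T_\ga R_s(q,\la)T_\ga^{-1}\,,\qquad \ga\in\Gamma\,,
\end{equation}
\begin{equation}\label{Req}
\al_s(\xi)\,P_wR_s(w^{-1}q,\la)P_w^{-1}=\al_{wsw^{-1}}(w\xi)\,R_{wsw^{-1}}(q,w\la)\,,\qquad w\in W,\ \xi\in V\,.
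\end{equation}
Since $g^{-1}s$ is a translation, $R_sP_s$ takes values in $\mA$.

Finally, let $t$ be a linear form on $\Lambda$ defining the wall of $s$. On this wall $\la$ vanishes on $V_s$, and $g^{-1}0\in V_s$. Hence (\ref{psi}) gives
\begin{equation}\label{rho}
R_s(q,\la)=\varrho_s/t+\hbox{a function holomorphic in }\la\,,
\end{equation}
where $\varrho_s$ is a constant matrix. By (\ref{Rper}) it commutes with $\mA$.

\paragraph{Dunkl operators.}
Let $\mD$ be the algebra generated by $\hbar$, the meromorphic functions on $V$ and the momenta $\hat p_\xi=\hbar\p_\xi$, $\xi\in V$. Let $\mB=\End U\otimes(\mD\rtimes W)$. In $\mB$ the elements $w\in W$ commute with constant matrices, and we put $\hat w=P_ww$. Every $b\in\mB$ is uniquely a sum $\sum_wb_w\hat w$ with $b_w\in\End U\otimes\mD$.

Setting $\hbar=0$ gives the classical algebra $\mB^\cl$, in which the momenta $p_\xi$ commute with functions. By the {\it degree} and the {\it leading part} of an element we mean those with respect to the momenta. The Dunkl operators are
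\begin{equation}\label{y}
y_\xi(\la)=\hat p_\xi+\sum_s\al_s(\xi)\,R_s(q,\la)\,\hat s\,,\qquad\xi\in V\,,
\end{equation}
where $s$ runs over the reflections of $W$. We write $y^\cl_\xi$ for their classical limits. The $y_\xi$ lie in $\mA\otimes(\mD\rtimes W)$, so they commute with $\cZ$. By (\ref{Req}),
\begin{equation}\label{yeq}
\hat w\,y_\xi(\la)\,\hat w^{-1}=y_{w\xi}(w\la)\,.
\end{equation}
Call $b$ {\it quasiperiodic} if
\begin{equation}\label{qp}
b_w(q+\ga)=e^{(\la-w\la)(\ga)}\,T_\ga\,b_w(q)\,T_\ga^{-1}\,,\qquad w\in W,\ \ga\in\Gamma\,.
\end{equation}
Such elements form an algebra. It contains $\cZ$ and, by (\ref{Rper}), the $y_\xi(\la)$.

\paragraph{Matrix form.}
Let $W'\subset W$ be a subgroup, and let $b$ commute with $\hat w$ for all $w\in W'$. For a coset $\theta=uW'$ put $b^\theta=\hat ub\hat u^{-1}$, and define
\begin{equation}\label{Lmap}
\sL_{W'}(b)_{\theta\theta'}=\sum_{w:\ w\theta=\theta'}(b^\theta)_w\,.
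\end{equation}
This map is an algebra homomorphism. Indeed, $\hat w_1c^\theta=c^{w_1\theta}\hat w_1$ implies
$((bc)^\theta)_w=\sum_{w_2w_1=w}(b^\theta)_{w_1}(c^{w_1\theta})_{w_2}$. For $W'=W$ it is Heckman's restriction map $b\mapsto\sum_w b_w$ \cite{He}. For trivial $W'$ we denote it by $\sL$. The row $u=1$ of $\sL(b)$ consists of the $b_w$, and
\begin{equation}\label{Ly}
\sL(y^\cl_\xi)_{uu}=p_{u\xi}\,,\qquad \sL(y^\cl_\xi)_{u,su}=\al_s(u\xi)\,R_s(q,u\la)\,.
\end{equation}
For $g=t_\ga w$ let $\Pi_g$ be the block matrix whose nonzero entries are
$(\Pi_g)_{u,wu}=e^{(u\la)(g^{-1}0)}P_g^{-1}$. Then $\Pi_g\Pi_{g'}=\Pi_{g'g}$ up to a scalar, and this scalar is $1$ on each $G_X$. For quasiperiodic $b\in\mB^\cl$,
\begin{equation}\label{Leq}
\sL(b)(gq,wp)=\Pi_g^{-1}\,\sL(b)(q,p)\,\Pi_g\,.
\end{equation}
For $g\in W$ this follows from the definition of $\sL$, and for translations it follows from (\ref{qp}).

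\paragraph{Classical Hamiltonians.}
Let $q_0$ lie on exactly one mirror $X$. Let $g$ generate $G_X$, with order $m$ and linear part $s$. Put $\ep=\det s$ and $\al=\al_s$, and choose $\eta\in V_s$ with $\al(\eta)=1$. Write $x=\al(q-q_0)$, and let $p'$ stand for the momenta $p_\xi$ with $\xi\in\ker\al$. Then $g$ multiplies $x$ by $\ep$, multiplies $p_\eta$ by $\ep^{-1}$, and fixes $p'$.

Let $\mI_{q_0}$ be the algebra generated by the $G_X$-invariant holomorphic germs at $q_0$, by $p'$, and by
\begin{equation}\label{Iloc}
xp_\eta\,,\qquad\prod_{j\in\mZ_m}\Big(p_\eta+\frac{c_j}{x}\Big)\,,\qquad\hbox{where}\quad c_j=\sum_{k=1}^{m-1}\nu_{g^k}\,\ep^{jk}\,.
\end{equation}
We define $\mI$ to be the algebra of $G$-invariant scalar functions $h(q,p)$ which are polynomial in $p$, meromorphic in $q$, holomorphic off the mirrors, and belong to $\mI_{q_0}$ at every such point $q_0$. It does not depend on $U$. This is a concrete form of the description of the classical Hamiltonians by Cherednik algebras in \cite[Section 6]{EFMV}. We will prove everything we need about $\mI$ directly.

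For $m=2$ the product in (\ref{Iloc}) is $p_\eta^2-\nu_g^2/x^2$. In the notation of Section \ref{roots}, $(p,p)$ equals $(\al,\al)p_\eta^2$ plus a polynomial in $p'$. Hence the Hamiltonians (\ref{H}) and (\ref{HBC}) belong to $\mI$.

\begin{lemma}\label{loc}
Let $b\in\mB^\cl$ belong to the algebra generated by $\mI$, $\cZ$ and the $y^\cl_\xi(\la)$. Then the coefficients of the leading part of $b$ are entire functions of $q$, and $\tr\sL(b)\in\mI$.
\end{lemma}
\begin{proof}
The element $b$ is quasiperiodic and holomorphic off the mirrors. By (\ref{Leq}) the trace is $G$-invariant. By the Hartogs theorem it remains to work at a point $q_0$ as above.

Put $\Pi=\Pi_g$, so that $\Pi^m=1$. Let $E_j$ be the projector onto the eigenspace $\Pi=\ep^j$, and put
$C=\sum_{k=1}^{m-1}\nu_{g^k}\Pi^k=\sum_jc_jE_j$. Let $\mO$ be the algebra of holomorphic matrix germs $B$ at $q_0$ such that $B(gq)=\Pi^{-1}B(q)\Pi$. The matrices $\Xi_\xi={\rm diag}(\al(u\xi))_{u\in W}$ satisfy $\Pi\,\Xi_\xi=\ep\,\Xi_\xi\Pi$. Choose an invertible one, denote it by $\Xi$, and set
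\[
Y=\Xi\,(p_\eta+C/x)\,,\qquad\mH=\sum_{k\ge0}\mO[p']\,Y^k\,.
\]
For $B\in\mO$ the commutator $[C,B]$ vanishes at $x=0$. Hence both coefficients in
\[
YB=(\Xi B\,\Xi^{-1})\,Y+\Xi\,[C,B]/x
\]
belong to $\mO$, and $\mH$ is an algebra. Since $\Xi E_j=E_{j+1}\Xi$, we also have
\begin{equation}\label{Yk}
Y^kE_j=\Xi^kE_j\prod_{i=0}^{k-1}\Big(p_\eta+\frac{c_{j+i}}{x}\Big)\,.
\end{equation}

We claim that $\sL(b)\in\mH$, and check this on the generators. Clearly $\sL(\cZ)\subset\mO$. The two functions (\ref{Iloc}) are equal to $(x\,\Xi^{-1})Y-C$ and $\Xi^{-m}Y^m$, so $\mI_{q_0}\subset\mH$. By (\ref{Ly}) and (\ref{Rs}), the polar part of $\sL(y^\cl_\xi)$ is $\Xi_\xi C/x$. Therefore
\[
\sL(y^\cl_\xi)=(\Xi_\xi\Xi^{-1})\,Y+{\rm diag}\big(p_{u\xi-\al(u\xi)\eta}\big)+B
\]
with $B$ holomorphic. The diagonal term is linear in $p'$ and commutes with $\Pi$. So $B\in\mO$ by (\ref{Leq}), and the claim follows.

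The leading part of $Y^k$ is $\Xi^kp_\eta^k$, with $\Xi$ invertible. Hence the leading part of any element of $\mH$ is holomorphic at $q_0$. This proves the first assertion.

For the second, write $k=lm+r$ with $0\le r<m$. For $B\in\mO$ the function $\tr(B\,\Xi^kE_j)$ is multiplied by $\ep^k$ under $g$. It therefore equals $x^rf_j$ with $f_j$ holomorphic and invariant. By (\ref{Yk}),
\[
\tr(BY^k)=\sum_jf_j\,\prod_{i\in\mZ_m}\Big(p_\eta+\frac{c_i}{x}\Big)^l\ \prod_{i=0}^{r-1}(xp_\eta+c_{j+i})\ \in\ \mI_{q_0}\,.
\]
\end{proof}

\begin{lemma}\label{comm}
The operators $y_\xi(\la)$ commute with each other.
\end{lemma}
\begin{proof}
The terms of $b=[y_\xi,y_{\xi'}]$ which are linear in $R_s$ add up to $[\hat p_v,R_s\hat s]$, where $v=\al_s(\xi')\xi-\al_s(\xi)\xi'$. This vanishes because $v\in\ker\al_s$. Thus $b$ contains neither momenta nor $\hbar$. By Lemma \ref{loc} its coefficients $b_w$ are entire.

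For $w\ne1$ and generic $\la$, they vanish by (\ref{qp}) and Lemma \ref{Liou} applied to the lattice $M\Gamma$. The coefficient $b_1$ comes from the pairs $s,s^{-1}$. These enter with the factor $\al_s(\xi)\al_s(\xi')-\al_s(\xi')\al_s(\xi)=0$. The result for all $\la$ follows by continuity.
\end{proof}

The identities $b_w=0$ are the counterpart of the associative Yang-Baxter equation for the group $G$.

\begin{lemma}\label{gr}
The leading parts of the homogeneous degrees of $\mI$ form the algebra $\mC[p]^W$. Hence $\mI=\mC[h_1,\dots,h_n]$, where the leading parts of the $h_i$ are basic invariants of $W$.
\end{lemma}
\begin{proof}
The leading part of $h\in\mI$ is entire by Lemma \ref{loc}, and it is $G$-invariant. So it is independent of $q$ and lies in $\mC[p]^W$. Conversely, let $f\in\mC[p]^W$ be homogeneous. Then $\tr\sL(f(y^\cl))$ belongs to $\mI$ and has leading part $|W|\dim U\cdot f(p)$. The last assertion follows from the Chevalley-Shephard-Todd theorem.
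\end{proof}

Let $S(V)$ be the symmetric algebra of $V$. For $\Phi\in\cZ\otimes S(V)$ write $\Phi(y)$ for the result of the substitution $\xi\mapsto y_\xi$. This substitution is an algebra homomorphism. The leading part of $\Phi(y)$ is the leading part of $\Phi$ evaluated at the momenta, so it is also injective.

\begin{predl}\label{dual}
For every $h\in\mI$ there is a unique $\Phi_h(\la)\in\cZ\otimes S(V)$ such that
\begin{equation}\label{Phi}
\Phi_h(\la)\big(y^\cl(\la)\big)=h\,.
\end{equation}
Its coefficients are meromorphic in $\la$, with poles only on the walls. The map $h\mapsto\Phi_h$ is an algebra homomorphism, and $\Phi_h(w\la)=w\,\Phi_h(\la)$.
\end{predl}
\begin{proof}
Suppose that $b=h-\Phi(y^\cl)$ has degree at most $d$; initially $\Phi=0$. Let $\sum_wB_w\hat w$ be its part of degree $d$. The function $h$ is central in $\mB^\cl$, so $b$ commutes with every $y^\cl_\xi$. In degree $d+1$ this says $(p_\xi-p_{w\xi})B_w=0$. Hence $B_w=0$ for $w\neq1$.

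The coefficients of $B_1$ take values in $\mA$. They are entire by Lemma \ref{loc} and $M\Gamma$-periodic by (\ref{qp}), hence constant. By (\ref{qp}) again they commute with all $T_\ga$, so they lie in $\cZ$. Adding $B_1$ to $\Phi$ lowers the degree of $b$. After finitely many steps we reach (\ref{Phi}).

At each step the new coefficients are polynomials in the previous ones and in the values of the $R_s$ at a fixed point $q$ off the mirrors. This gives the assertion about poles. The remaining assertions follow from injectivity of the substitution and from (\ref{yeq}).
\end{proof}

\section{Quantum Lax pairs and commuting Hamiltonians}\label{quant}

\paragraph{Cancellation of poles.}
We substitute the quantum Dunkl operators into the same polynomial:
\begin{equation}\label{hhat}
\hat h(\la)=\Phi_h(\la)\big(y(\la)\big)\in\mB\,.
\end{equation}

\begin{predl}\label{reg}
The element $\hat h(\la)$ is holomorphic in $\la$ in a neighborhood of $0$.
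\end{predl}
\begin{proof}
By the Hartogs theorem it suffices to work near a point $\la_0$ lying on exactly one wall $t=0$. Let $W_0$ be the cyclic group fixing this wall. Let $\al$ be the form attached to its reflections, and let $\eta$ span their common line $V_r$, with $\al(\eta)=1$. The operators $y_\xi$ with $\xi\in\ker\al$ are holomorphic at $\la_0$. By (\ref{rho}),
\[
y_\eta=\frac1t\sum_{r\in W_0,\ r\neq1}A_r\,r+O(1)\,,\qquad A_r=\varrho_rP_r\in\mA\,,
\]
and $A_ra=r(a)A_r$ for all $a\in\mA$.

Fix a minimal idempotent $\se$ of $\cZ$. It is enough to show that $\se\hat h$ is holomorphic. Let $s$ generate the stabilizer of $\se$ in $W_0$, let $m\geq1$ be its order, and put $\ep=\det s$. Then $s\eta=\ep\eta$. Since $\Lambda\cong V$, also $t(s\la)=\ep\,t(\la)$.

\smallskip
{\it Step 1: the residue.} If $r(\se)\neq\se$, the relation $A_r\se=r(\se)A_r$ forces $\se A_r=0$. The algebra $\se\mA$ is a full matrix algebra. So $s$ acts on it as conjugation by some $K\in\se\mA$, which we can normalize by $K^m=\se$. The element $K^{-k}A_{s^k}$ is then central in $\se\mA$, so $\se A_{s^k}$ is a scalar multiple of $K^k$.

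Put $\sigma=Ks$. Then $\sigma^m=\se$, and the residue of $\se y_\eta$ is a polynomial in $\sigma$ with scalar coefficients. Write this residue as $\sum_{j\in\mZ_m}\kappa_jE_j$, where $E_j$ is the idempotent corresponding to the eigenvalue $\ep^j$ of $\sigma$. The numbers $\kappa_j$ are the same in the quantum and classical cases.

\smallskip
{\it Step 2: a holomorphic product.} Put $B=t\,\se y_\eta=\sum_{k\ge0}B_kt^k$. The $B_k$ may depend on the coordinates along the wall. On $\se\mA\otimes(\mD\rtimes W)$, conjugation by $\sigma$ coincides with conjugation by $\hat s$. So (\ref{yeq}) gives $\sigma B(\la)\sigma^{-1}=B(s\la)$, that is,
\[
B_kE_j=E_{j+k}B_k\,,\qquad B_0=\sum_j\kappa_jE_j\,.
\]
Let $\mathcal N_{j,l}$ be the set of series of the form $\sum_{k\ge l}t^kE_{j+k}X_k$. These relations show that
$(B-\kappa_{j+l})\,\mathcal N_{j,l}\subset\mathcal N_{j,l+1}$. We have $E_j\in\mathcal N_{j,0}$, and the factors $B-\kappa_i$ commute. Hence $\prod_{i\in\mZ_m}(B-\kappa_i)\,E_j\in\mathcal N_{j,m}$ is divisible by $t^m$. Summing over $j$, we find that
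\[
\se\prod_{i\in\mZ_m}\Big(y_\eta-\frac{\kappa_i}{t}\Big)
\]
is holomorphic at $\la_0$. Setting $\hbar=0$ gives the same for $y^\cl_\eta$.

\smallskip
{\it Step 3: induction on the degree.} Consider germs $\Psi(\la)\in S(V)$, meromorphic at $\la_0$, which are invariant in the sense that $\Psi(s\la)=s\Psi(\la)$. Let $\mathcal K$ be the algebra of such germs generated by the $s$-invariant holomorphic functions, by $\ker\al$, and by
\[
t\eta\,,\qquad\prod_{i\in\mZ_m}\Big(\eta-\frac{\kappa_i}{t}\Big)\,.
\]
By Step 2, both $\se\Psi(y)$ and $\se\Psi(y^\cl)$ are holomorphic for $\Psi\in\mathcal K$.

Conversely, let $\Psi$ be invariant and let $\se\Psi(y^\cl)$ be holomorphic. Then the leading part of $\Psi$ is holomorphic. By invariance it is a sum of terms
\[
f\cdot(t\eta)^r(\eta^m)^l\,,\qquad 0\le r<m\,,
\]
where $f$ is a polynomial in $\ker\al$ with invariant holomorphic coefficients. So it is the leading part of an element of $\mathcal K$. Subtracting that element and repeating, we obtain $\Psi\in\mathcal K$.

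Now write $\se\Phi_h=\se\Psi$ with scalar $\Psi$. By Proposition \ref{dual}, $\Psi$ is invariant and $\se\Psi(y^\cl)=\se h$ does not depend on $\la$. Therefore $\Psi\in\mathcal K$, and $\se\hat h=\se\Psi(y)$ is holomorphic.
\end{proof}

\paragraph{Proof of Proposition \ref{P2}.}
By Lemma \ref{comm} and Proposition \ref{dual}, the map $h\mapsto\hat h(\la)$ is an algebra homomorphism. The element $\hat h(\la)$ is quasiperiodic, has the same leading part as $h$, and satisfies
\begin{equation}\label{hprop}
\hat h(\la)\equiv h\ \ ({\rm mod}\ \hbar)\,,\qquad[\hat h(\la),y_\xi(\la)]=0\,,\qquad\hat w\,\hat h(\la)\,\hat w^{-1}=\hat h(w\la)\,.
\end{equation}
By Proposition \ref{reg} we may set $\la=0$, and $\hat h(0)$ commutes with all $\hat w$. Define
\begin{equation}\label{Hdef}
\hat H_h=\sL_W\big(\hat h(0)\big)=\sum_w\hat h(0)_w\,.
\end{equation}
This is an algebra homomorphism which preserves principal symbols. The operators $\hat H_h$ are $W$-invariant by (\ref{hprop}) and $\Gamma$-invariant by (\ref{qp}). Placing the momenta to the right of the functions, we obtain the expansion (\ref{Hh}), which defines $\mF_h$. The term of order $\hbar$ in $[\hat H_h,\hat H_{h'}]=0$ gives $\{h,h'\}=0$.

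Next, let $W_\mu$ be the stabilizer of $\mu$, and let $\la_\mu$ be the image of $\mu$ under an isomorphism of $W$-modules $V\cong\Lambda$. Only reflections with $s\mu\ne\mu$ contribute to $y_\mu$. So $y_\mu(z\la_\mu)$ is defined for small $z\ne0$, even though $z\la_\mu$ may lie on walls. The elements $y_\mu(z\la_\mu)$ and $\hat h(z\la_\mu)$ commute with $\hat w$ for $w\in W_\mu$. By continuity they commute with each other. Put
\begin{equation}\label{LM}
\hat\mL(z)=\sL_{W_\mu}\big(y_\mu(z\la_\mu)\big)\,,\qquad
\hbar\,\hat\mM_h(z)=\sL_{W_\mu}\big(\hat h(z\la_\mu)\big)-1\otimes\hat H_h\,.
\end{equation}
The last expression is divisible by $\hbar$, since both of its terms reduce to $h$ at $\hbar=0$. The relation $[\hat H_h+\hbar\hat\mM_h,\hat\mL]=0$ is the first equation in (\ref{Laxh}). Dividing it by $\hbar$ and setting $\hbar=0$ gives the second. \hfill$\blacksquare$

\paragraph{Proof of Proposition \ref{P1}, parts 1 and 2.}
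By (\ref{TT}) and Lemma \ref{Heis}, the space $U$ of Section \ref{roots} is a quantum space with $M=N$. The reflection $t_{k\al^\vee}s_\al$ acts by $T_{k\al^\vee}P_{s_\al}$. We identify $\la\in V$ with the form
\[
a+\tau b\ \longmapsto\ -2\pi\imath\,(\la,b)\,,\qquad a,b\in\mR^n\,.
\]
Nonzero forms of this type are not complex linear, so they make up an admissible space $\Lambda$. With $\al_{s_\al}=(\al,\cdot)$, definition (\ref{Rs}) becomes (\ref{Ral}):
\[
R_{s_\al}(q,\la)=R_\al^{(\la,\be_\al)}\big((\al,q)\big)\,.
\]

Let $\xi_i$ be an orthonormal basis of $V$. We have $\hat s_\al\hat p_\al=-\hat p_\al\hat s_\al$ and $[\hat p_\al,R_\al]=\hbar(\al,\al)F_\al$. Hence
\[
\frac12\sum_iy_{\xi_i}^2=\frac12(\hat p,\hat p)+\frac\hbar2\sum_{\al>0}(\al,\al)\,F_\al^{(\la,\be_\al)}\hat s_\al+B\,,
\]
where $B$ contains neither momenta nor $\hbar$. In particular, $H-\frac12\sum_i(y^\cl_{\xi_i})^2$ has degree zero. So $\Phi_H=\frac12\sum_i\xi_i^2+\Phi_0(\la)$ with $\Phi_0$ of degree zero, and by (\ref{Phi}) the sum $B+\Phi_0$ is the potential of $H$. Thus for $h=H$
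\[
\hat h(\la)=H(\hat p,q)+\frac\hbar2\sum_{\al>0}(\al,\al)\,F_\al^{(\la,\be_\al)}\hat s_\al\,.
\]
Now (\ref{Hdef}) gives $\hat H_H=H(\hat p,q)+\hbar\mF^0=\hat H$, with $\mF^0$ as in (\ref{F0}). Formulas (\ref{LM}) and (\ref{Lmap}) give (\ref{L}) and (\ref{M}). Part 1 follows from (\ref{Laxh}) for small $z$, and for all $z$ by analytic continuation. Part 2 follows with $\hat H_i=\hat H_{h_i}$. \hfill$\blacksquare$

\paragraph{Proof of Proposition \ref{P1}, part 3.}
Let $D$ be invariant of order $d$, with principal symbol $\sigma(q,p)$, and suppose that $[\hat H,D]=0$. The terms of order $d+1$ give $(p,\p_q)\sigma=0$. So $\sigma(\cdot,p)$ is constant along lines parallel to $p$, and it is $N\Gamma$-periodic.

For $p$ outside a countable union of proper real subspaces, the set $\mC p+N\Gamma$ is dense in $V$. Hence $\sigma$ does not depend on $q$. By (\ref{inv}) it commutes with all $T_\ga$, so it is scalar, and it is $W$-invariant. By Lemma \ref{gr} it is the principal symbol of some $\hat H_h$. Then $D-\hat H_h$ has smaller order, and we conclude by induction. \hfill$\blacksquare$

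\section{Spin exchange operators and long-range chains}

\paragraph{Proof of Proposition \ref{P3}.}
The point $(q^0,0)$ is an isolated critical point of $H$. For $h\in\mI$ we have $\{h,H\}=0$, so the local flow of $h$ maps critical points of $H$ to critical points. It therefore fixes $(q^0,0)$, which means that $dh=0$ there.

Expand $[\hat H_h,\hat H_{h'}]=0$ with the momenta placed on the right. Since $h$ and $h'$ are scalar, the coefficient of $\hbar^2$ is
\[
[\mF_h,\mF_{h'}]+\{h,\mF_{h'}\}+\{\mF_h,h'\}+\hbox{a scalar function}=0\,.
\]
At $(q^0,0)$ both Poisson brackets vanish. Thus $[\mF_h,\mF_{h'}]$ is a scalar matrix at this point. It is traceless, so it is zero. Finally, $\mF_H=\mF^0$. \hfill$\blacksquare$

\paragraph{Equilibria.}
For the models (\ref{H}), take $\tau\in\imath\mR$ and real nonzero $\nu_\al$. Then $\wp''>0$ on the interval $(0,1)$. So minus the potential has a positive definite Hessian on the alcove $0<(\al,q)<1$, $\al>0$, and tends to $+\infty$ at its boundary. Its minimum is a nondegenerate critical point, which persists under small complex changes of the parameters.

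For ${\rm BC}_n$, the operator $\mF^0(q^0)$ is the Hamiltonian of the elliptic open chain proposed in \cite{MMZ1,MMZ2}. Proposition \ref{P3} provides its commuting charges for every $N$ and at every isolated equilibrium.

\section{Conclusion}

Every model (\ref{H}), (\ref{HBC}) has an $R$-matrix-valued Lax pair for arbitrary $N$ and arbitrary coupling constants, at both the classical and the quantum level. The quantum Hamiltonian is completely integrable, and the $n$ commuting operators generate its whole invariant commutant. The table lists the smallest orbits $W\mu$ together with $\dim U=|L_2/L_2'|$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
root system & size of $\mL$ & $\dim U$ & $\dim U$, twisted model\\
\hline
${\rm BC}_n$, including ${\rm B}_n,{\rm C}_n,{\rm D}_n$ & $2n$ & $N^n$ & \\
${\rm E}_6$ & $27$ & $N^6/\gcd(N,3)$ & \\
${\rm E}_7$ & $56$ & $N^7/\gcd(N,2)$ & \\
${\rm E}_8$ & $240$ & $N^8$ & \\
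${\rm F}_4$ & $24$ & $N^4/\gcd(N,2)^2$ & $N^4$\\
${\rm G}_2$ & $6$ & $N^2/\gcd(N,3)$ & $N^2$\\
\hline
\end{tabular}
\end{center}

Proposition \ref{P2} goes beyond these examples. It covers non-real reflection groups and all higher flows. Taking $T_\ga=1$, it also covers the isotropic models with spins in any representation of $W$.

For the spin chains we have proved that the charges commute, but we make no claim about their independence. Trigonometric and rational degenerations, and difference analogues, are not treated here.

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}

The Kronecker function is defined through the odd Jacobi theta function $\vartheta$:
\begin{equation}\label{phi}
\phi(z,u\,|\,\tau)=\frac{\vartheta'(0)\,\vartheta(z+u)}{\vartheta(z)\,\vartheta(u)}\,,\qquad
\phi(z,u+1)=\phi(z,u)\,,\qquad\phi(z,u+\tau)=e^{-2\pi\imath z}\phi(z,u)\,.
\end{equation}
It is symmetric in $z,u$ and has residue $1$ at $u=0$. Take a lattice with periods $\varpi,\varpi\tau'$ and a small real-linear form $\kappa:\mC\to\mC$ which is not complex linear. The function
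\begin{equation}\label{psi}
\psi(u)=\frac1\varpi\,e^{\kappa(\varpi)u/\varpi}\,
\phi\Big(\frac{\tau'\kappa(\varpi)-\kappa(\varpi\tau')}{2\pi\imath}\,,\ \frac u\varpi\,\Big|\,\tau'\Big)
\end{equation}
has simple poles on the lattice, residue $1$ at $0$, and multipliers $e^{\kappa}$. If $\kappa=t\kappa_1$, it has a simple pole at $t=0$ whose residue does not depend on $u$.

\begin{lemma}\label{Liou}
Let $\Gamma'\subset\mC^k$ be a lattice of rank $2k$. Let $\kappa:\mC^k\to\mC$ be a sufficiently small real-linear form which is not complex linear. If $f$ is entire and $f(q+\ga)=e^{\kappa(\ga)}f(q)$ for all $\ga\in\Gamma'$, then $f=0$.
\end{lemma}
\begin{proof}
Let $\ell$ be the complex linear form with ${\rm Re}\,\ell={\rm Re}\,\kappa$. Then $|fe^{-\ell}|$ is periodic, so $fe^{-\ell}$ is constant. If this constant is nonzero, then $\kappa-\ell$ takes values in $2\pi\imath\mZ$ on $\Gamma'$. For small $\kappa$ this forces $\kappa=\ell$, a contradiction.
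\end{proof}

\begin{lemma}\label{Heis}
Let $\omega$ be a $W$-invariant alternating real form on the real space underlying $V$. Let $U$ be a finite-dimensional representation of $W$ with invertible operators $T_\ga$, scalar on $M\Gamma$, such that
\begin{equation}\label{Hrel}
T_\ga T_{\ga'}=e^{\pi\imath\,\omega(\ga,\ga')}\,T_{\ga+\ga'}\,,\qquad P_wT_\ga P_w^{-1}=T_{w\ga}\,.
\end{equation}
For a reflection $g=t_\ga w$ fixing a point $q_0$, put $P_g=e^{-\pi\imath\,\omega(q_0,wq_0)}\,T_\ga P_w$. For all other $g=t_\ga w$ put $P_g=T_\ga P_w$. Then $U$ is a quantum space. For reflections of order two the exponential factor equals $1$.
\end{lemma}
\begin{proof}
The relations (\ref{Hrel}), imposed for all $\ga\in V$, define a central extension of $W\ltimes V$. Its subgroup lying over $G$ acts on $U$, and for a reflection $g$ the operator $P_g$ is the image of $T_{q_0}wT_{q_0}^{-1}$. This element does not depend on the choice of $q_0$ in the mirror, because $T_v$ commutes with $w$ whenever $wv=v$. Conditions (b) and (c) follow from this description. For a reflection of order two take $q_0=\ga/2$; then $wq_0=-q_0$.
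\end{proof}

Such spaces exist whenever $N\omega$ is integer-valued on $\Gamma$. One can take the basis $|v\rangle$, $v\in\Gamma/2N\Gamma$, with $T_\ga|v\rangle=e^{\pi\imath\,\omega(\ga,v)}|v+\ga\rangle$ and $P_w|v\rangle=|wv\rangle$. For irreducible $W$ the torus $V/\Gamma$ is an abelian variety \cite[Section 2.3]{EFMV}. Summing a polarization over $W$ and dividing by $N$ then gives a nondegenerate $\omega$. So projective quantum spaces exist for non-real groups as well.

\end{document}
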